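\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=3.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\hfill\rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}

\begin{document}

\title{A Direct Proof of a Second Order Minimality Condition for the Alt--Caffarelli Functional}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of a theorem of Fonseca, Leoni, and Mora, according to which a smooth periodic critical point of
\[
v\mapsto\int_{\Omega}\big(|\nabla v|^{2}+\chi_{\{v>0\}}Q^{2}\big)\,d\boldsymbol{x}
\]
with coercive second variation is minimal under $C^{2,\alpha}$-small deformations of its free boundary. The proof consists in extending the critical point across the free boundary and completing two squares. It uses no flows, shape derivatives, or elliptic estimates. It also gives more: minimality among all competitors whose free boundary, however irregular, lies in a thin strip around the given one.
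\end{abstract}

\section{Introduction}

This paper concerns sufficient conditions for local minimality for the functional of Alt and Caffarelli \cite{AC},
\[
\mathcal{F}(v):=\int_{\Omega}\big(|\nabla v|^{2}+\chi_{\{v>0\}}Q^{2}\big)\,d\boldsymbol{x}.
\]
Its smooth critical points are harmonic where they are positive and satisfy $|\nabla v|=Q$ on the free boundary. We refer to \cite{FR} for a recent survey and to \cite{AL} for the connection with water waves.

Fonseca, Leoni, and Mora \cite[Theorem~1.1]{FLM} showed, in a planar periodic setting, that a critical point with coercive second variation is minimal with respect to diffeomorphisms that are $C^{2,\alpha}$-close to the identity. They join the free boundary to its perturbation by a flow with no tangential velocity, prove that this flow is of class $C^2$, differentiate the energy twice along it, and control the result by Schauder estimates.

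A scheme of this type appears earlier in the work of Dambrine and Pierre \cite{DP}. The most economical version known to us is that of Dambrine and Lamboley \cite{DL}, who treat the torsion energy and the first Dirichlet eigenvalue. They use normal graphs and so need no special flow. They still have to compute the second derivative at noncritical shapes and to prove its continuity as a form on $H^{1/2}$. An estimate of the same kind is used for Alt--Caffarelli cones in \cite[Lemma~2.3]{ESV}. In related problems, passing from smooth to rough competitors takes a further argument based on regularity theory (see \cite{AFM}, \cite{FM}). Here we avoid all of these steps by comparing the two energies directly.

We work in the setting of \cite{FLM}. Let $\Omega:=(-1,1)\times(0,\infty)$, with points $\boldsymbol{x}=(x,y)$, let $u^{\ast}\in C^{1}([-1,1])$ be positive and periodic, and let
\[
\mathcal{A}:=\big\{v\in L^{1}_{\rm loc}(\Omega):\ \nabla v\in L^{2}(\Omega;\mathbb{R}^{2}),\ v(\cdot,0)=u^{\ast},\ v(-1,\cdot)=v(1,\cdot)\big\}.
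\]
The weight, which need not be periodic, satisfies
\begin{equation}\label{Q}
Q\in C^{0,1}(\Omega)\cap C^{1,1}(\Omega),\qquad 0\leq Q\leq Q_{\max}.
\end{equation}
Let $w\in C^{3}(\mathbb{R})$ be positive and $2$-periodic, and set
\[
\Omega_{s}:=\{(x,y)\in\Omega:\ y<w(x)+s\},\qquad\Omega_{+}:=\Omega_{0},\qquad\Gamma:=\{(x,w(x)):\ |x|<1\}.
\]
The unit normal $\nu$ to $\Gamma$ points out of $\Omega_{+}$. If $\tau$ is a unit tangent, the curvature $\kappa$ is defined by $\partial_{\tau}\tau=-\kappa\nu$. We fix a critical point, that is, a function $u\in\mathcal{A}\cap C^{2,\alpha}(\Omega_{+}\cup\Gamma)$, $\alpha>0$, such that
\begin{equation}\label{critical}
\begin{cases}
u>0,\quad\Delta u=0 & \text{in }\Omega_{+},\\
u=0 & \text{in }\Omega\setminus\Omega_{+},\\
(\partial_{\nu}u)^{2}=Q^{2} & \text{on }\Gamma.
\end{cases}
\end{equation}
As in \cite{FLM}, periodic problems are posed with the sides $x=\pm1$ glued together. Thus the harmonicity and regularity of a periodic function refer to its periodic extension in $x$. Inclusions between sets are understood up to null sets.

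\begin{theorem}\label{theorem main}
Assume \eqref{Q} and \eqref{critical}. For $\psi\in C_{c}^{1}(\Gamma)$ let $u_{\psi}$ be the periodic harmonic function in $\Omega_{+}$ equal to $Q\psi$ on $\Gamma$ and to $0$ on $\{y=0\}$. Suppose that, for some $C_{0}>0$ and all such $\psi$,
\begin{equation}\label{coercivity}
\int_{\Omega_{+}}2|\nabla u_{\psi}|^{2}\,d\boldsymbol{x}+\int_{\Gamma}(\partial_{\nu}Q^{2}+2\kappa Q^{2})\psi^{2}\,d\mathcal{H}^{1}\geq C_{0}\Vert\psi\Vert_{H^{1/2}(\Gamma)}^{2}.
\end{equation}
Then there is $\delta>0$ such that $\mathcal{F}(u)\leq\mathcal{F}(v)$ for all $v\in\mathcal{A}$ satisfying
\begin{equation}\label{strip}
\Omega_{-\delta}\subset\{v>0\}\subset\Omega_{\delta}.
\end{equation}
In particular, $\mathcal{F}(u)\leq\mathcal{F}(v)$ whenever $v\in\mathcal{A}$ and $\{v>0\}=\Phi(\{u>0\})$, where $\Phi$ is a diffeomorphism of $\mathbb{R}^{2}$ with
\begin{equation}\label{Phi}
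\operatorname{supp}(\Phi-\operatorname{Id})\Subset\Omega,\qquad\Vert\Phi-\operatorname{Id}\Vert_{\infty}\leq\frac{\delta}{1+\Vert w'\Vert_{\infty}}.
\end{equation}
\end{theorem}

The last assertion contains \cite[Theorem~1.1]{FLM}, where $\Phi-\operatorname{Id}$ has to be small in $C^{2,\alpha}$. Condition \eqref{strip} places no restriction on the smoothness or the topology of $\{v>0\}$, so the theorem also gives minimality in a much wider class, as anticipated in the introduction of \cite{FLM}.

Without \eqref{coercivity}, the same computation yields the following stronger form of the minimality statement in \cite[Theorem~1.2]{FLM}.

\begin{theorem}\label{theorem thin}
Assume \eqref{Q} and \eqref{critical}. Then there is $\delta>0$ such that $\mathcal{F}(u)\leq\mathcal{F}(v)$ for all $v\in\mathcal{A}$ that coincide with $u$ outside $\Omega_{\delta}\setminus\Omega_{-\delta}$.
\end{theorem}

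The idea is to expand the energy of $v$ around a superharmonic extension $\bar{u}$ of $u$. This leaves the Dirichlet integral of $v-\bar{u}$ and a term supported in the strip $\Omega_{\delta}\setminus\Omega_{-\delta}$. On each vertical segment of the strip we complete a second square, which trades the contribution of the strip for a boundary term on the fixed curve $y=w(x)-\delta$. After a vertical translation, what remains is the second variation at $u$, up to an error that \eqref{coercivity} absorbs.

The tools are classical. The second square is Legendre's device of adding an exact derivative whose coefficient solves a Riccati inequality (see \cite[Chapter~5]{GF}). Adding null Lagrangians to obtain a pointwise inequality is the principle behind calibrations; see \cite{ABD}, \cite{MM} for the Mumford--Shah functional and \cite{BF} for a class of functionals that includes $\mathcal{F}$. Stability is written as an inequality for arbitrary test functions, as in Lemma~\ref{lemma stability} below, by Caffarelli, Jerison, and Kenig \cite{CJK}. We have not found the present combination in the literature, and we use no result from \cite{FLM} or from these works.

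Section~\ref{section energy} contains the energy inequality on which both theorems rest. Theorem~\ref{theorem main} is deduced from it in Section~\ref{section main}, and Theorem~\ref{theorem thin} in Section~\ref{section thin}.

\section{The Energy Inequality}\label{section energy}

Throughout this section we assume only \eqref{Q} and \eqref{critical}. We write
\[
t:=y-w(x),\qquad J:=\sqrt{1+(w')^{2}},
\]
so that $\nu=(-w',1)/J$ and $d\mathcal{H}^{1}=J\,dx$ on $\Gamma$. By Hopf's lemma \cite[Lemma~3.4]{GT}, the positive harmonic function $u$ has $\partial_{\nu}u<0$ at every point of the compact set $\overline{\Gamma}$. Hence
\begin{equation}\label{Hopf}
\inf_{\Gamma}Q>0,\qquad\nabla u=-Q\nu,\qquad\partial_{y}u=-Q/J\quad\text{on }\Gamma.
\end{equation}
In particular, the function
\[
\beta(x):=J(x)\,\frac{\partial_{\nu}Q^{2}+2\kappa Q^{2}}{2Q^{2}}(x,w(x))
\]
is continuous on $[-1,1]$.

\begin{proposition}\label{proposition energy}
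For every $c>0$ there is $\delta\in(0,\min w)$ such that, for all $v\in\mathcal{A}$ satisfying \eqref{strip},
\begin{equation}\label{energy}
\mathcal{F}(v)-\mathcal{F}(u)\geq\int_{\Omega_{-\delta}}|\nabla(v-u)|^{2}\,d\boldsymbol{x}+\int_{-1}^{1}(\beta(x)-c)\,(v-u)^{2}(x,w(x)-\delta)\,dx.
\end{equation}
\end{proposition}

We first construct the extension of $u$.

\begin{lemma}\label{lemma extension}
There are $r\in(0,\min w)$ and a periodic function $\bar{u}$, of class $C^{2}$ in $\{0<y\leq w(x)+r\}$, such that $\bar{u}=u$ in $\Omega_{+}$ and $\Delta\bar{u}\leq0$ in $\Omega_{r}$. The function $g:=Q^{2}-|\nabla\bar{u}|^{2}$ satisfies
\begin{equation}\label{g}
g=0,\qquad\partial_{y}g=2\beta\,(\partial_{y}\bar{u})^{2}\qquad\text{on }\Gamma.
\end{equation}
\end{lemma}

\begin{proof}
We may assume $\alpha<1$. For small $t>0$ the usual reflection
\[
u_{1}(x,w+t):=6u(x,w-t)-8u(x,w-2t)+3u(x,w-3t)
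\]
gives a $C^{2,\alpha}$ extension of $u$. Since $\Delta u_{1}=0$ on $\Gamma$, we have $\Delta u_{1}\leq Ct^{\alpha}$ for some $C>0$. For small $t>0$ we also have
\[
\Delta(t^{2+\alpha})=(2+\alpha)\,t^{\alpha}\big((1+\alpha)J^{2}-tw''\big)\geq t^{\alpha}.
\]
So it suffices to take $\bar{u}:=u_{1}-Ct^{2+\alpha}$ above $\Gamma$.

By \eqref{critical}, $g=0$ on $\Gamma$. Differentiating $\nabla u\cdot\tau=0$ along $\Gamma$ and using $\Delta u=0$, we find $\nabla^{2}u\,\nu\cdot\nu=-\nabla^{2}u\,\tau\cdot\tau=-\kappa\,\partial_{\nu}u$. Thus $\partial_{\nu}|\nabla u|^{2}=-2\kappa Q^{2}$, and by \eqref{Hopf},
\[
\partial_{y}g=\frac{\partial_{\nu}g}{J}=\frac{\partial_{\nu}Q^{2}+2\kappa Q^{2}}{J}=2\beta\,(\partial_{y}\bar{u})^{2}\quad\text{on }\Gamma,
\]
which completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition energy}]
We argue in three steps.\smallskip

\noindent\textbf{Step 1: Choice of $\delta$.} Define
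\[
K:=(\Vert\beta\Vert_{\infty}+c)^{2},\qquad b:=\beta(x)-\frac{c}{2}+Kt,\qquad f:=g-\partial_{y}(b\bar{u}^{2}).
\]
Since $\bar{u}=0$ on $\Gamma$, it follows from \eqref{g} that
\[
f=0,\qquad\partial_{y}f=2(\beta-b)(\partial_{y}\bar{u})^{2}=c\,(\partial_{y}\bar{u})^{2}\qquad\text{on }\Gamma.
\]
By \eqref{Hopf} the last quantity is bounded away from zero, and $\partial_{y}f$ is uniformly continuous near $\Gamma$. We can therefore fix $0<\delta<\min\{r,c/(2K)\}$ so small that $\partial_{y}f>0$ for $|t|\leq\delta$. Then, for $|t|\leq\delta$,
\begin{equation}\label{choice}
\beta-c\leq b\leq\beta,\qquad b^{2}\leq K=\partial_{y}b,\qquad f\text{ has the sign of }t.
\end{equation}

\noindent\textbf{Step 2: The first square.} Let $v\in\mathcal{A}$ satisfy \eqref{strip}. Replacing $v$ by its positive part does not increase $\mathcal{F}(v)$ and does not change the right-hand side of \eqref{energy}, so we assume $v\geq0$. Set
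\[
E:=\{v>0\},\qquad\sigma:=\chi_{E}-\chi_{\Omega_{+}},\qquad z:=v-\bar{u}.
\]
Since $\nabla v=0$ a.e.\ outside $E$, we have a.e.\ in $\Omega_{\delta}$
\begin{align*}
|\nabla v|^{2}+\chi_{E}Q^{2}&=\chi_{E}\big(|\nabla z|^{2}+g\big)+2\nabla\bar{u}\cdot\nabla v,\\
|\nabla u|^{2}+\chi_{\Omega_{+}}Q^{2}&=\chi_{\Omega_{+}}\,g+2\nabla\bar{u}\cdot\nabla u.
\end{align*}
The function $v-u\in H^{1}(\Omega_{\delta})$ is periodic and vanishes on $\{y=0\}$ and on $\{t=\delta\}$. Hence
\[
\int_{\Omega_{\delta}}\nabla\bar{u}\cdot\nabla(v-u)\,d\boldsymbol{x}=-\int_{\Omega_{\delta}}(v-u)\,\Delta\bar{u}\,d\boldsymbol{x}=-\int_{\Omega_{\delta}\setminus\Omega_{+}}v\,\Delta\bar{u}\,d\boldsymbol{x}\geq0.
\]
We subtract the two identities and integrate. Both $u$ and $v$ vanish outside $\Omega_{\delta}$, while $\chi_{E}=1$, $\sigma=0$, and $z=v-u$ in $\Omega_{-\delta}$. Discarding $(\partial_{x}z)^{2}$ in the strip, we obtain
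\begin{equation}\label{first}
\mathcal{F}(v)-\mathcal{F}(u)\geq\int_{\Omega_{-\delta}}|\nabla(v-u)|^{2}\,d\boldsymbol{x}+\int_{\Omega_{\delta}\setminus\Omega_{-\delta}}\big(\chi_{E}(\partial_{y}z)^{2}+\sigma g\big)\,d\boldsymbol{x}.
\end{equation}

\noindent\textbf{Step 3: The second square.} In the strip $|t|\leq\delta$ consider
\[
W:=b\,(z^{2}-\bar{u}^{2})+b\,u^{2},
\]
which is absolutely continuous on almost every vertical segment. The first summand vanishes outside $E$, and hence so does its $y$-derivative, almost everywhere. The second summand equals $\chi_{\Omega_{+}}b\bar{u}^{2}$. Therefore
\[
\partial_{y}W=\chi_{E}\,\partial_{y}(bz^{2})-\sigma\,\partial_{y}(b\bar{u}^{2})\quad\text{a.e.,}
\]
and so
\begin{equation}\label{second}
\chi_{E}(\partial_{y}z)^{2}+\sigma g+\partial_{y}W=\chi_{E}\big[(\partial_{y}z+bz)^{2}+(K-b^{2})z^{2}\big]+\sigma f.
\end{equation}
The right-hand side is nonnegative by \eqref{choice}, because $\sigma\geq0$ where $t>0$ and $\sigma\leq0$ where $t<0$. Moreover, $W=0$ at $t=\delta$ and $W=b\,(v-u)^{2}$ at $t=-\delta$. Integrating \eqref{second} in $y$ and using $b\geq\beta-c$, we get for a.e.\ $x$
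\[
\int_{w(x)-\delta}^{w(x)+\delta}\big(\chi_{E}(\partial_{y}z)^{2}+\sigma g\big)\,dy\geq(\beta(x)-c)\,(v-u)^{2}(x,w(x)-\delta).
\]
Together with \eqref{first}, this gives \eqref{energy}.
\end{proof}

\section{Proof of Theorem~\ref{theorem main}}\label{section main}

It remains to recognize the right-hand side of \eqref{energy} as a value of the second variation. For this we restate \eqref{coercivity} for arbitrary test functions.

\begin{lemma}\label{lemma stability}
Assume \eqref{coercivity} and let $c:=C_{0}/(2Q_{\max}^{2})$. Then every periodic $\zeta\in H^{1}(\Omega_{+})$ vanishing on $\{y=0\}$ satisfies
\begin{equation}\label{stability}
\int_{\Omega_{+}}|\nabla\zeta|^{2}\,d\boldsymbol{x}+\int_{-1}^{1}(\beta(x)-c)\,\zeta^{2}(x,w(x))\,dx\geq0.
\end{equation}
\end{lemma}

\begin{proof}
The left-hand side is continuous in $H^{1}(\Omega_{+})$, so we may take $\zeta\in C^{1}(\overline{\Omega_{+}})$. We may also assume that $\zeta$ vanishes near the endpoints of $\Gamma$, because points have zero capacity in the plane. Indeed, if $\rho$ is the distance to the endpoints, it suffices to multiply $\zeta$ by a mollification of the function equal to $0$ for $\rho\leq n^{-2}$, to $1$ for $\rho\geq n^{-1}$, and to $\log(n^{2}\rho)/\log n$ in between. These functions tend to $1$ in $H^{1}(\Omega_{+})$ as $n\to\infty$.

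Now $\psi:=\zeta/Q$ belongs to $C_{c}^{1}(\Gamma)$ by \eqref{Hopf}, and $u_{\psi}$ has the same boundary values as $\zeta$. By Dirichlet's principle, the definition of $\beta$, and \eqref{coercivity},
\[
2\int_{\Omega_{+}}|\nabla\zeta|^{2}\,d\boldsymbol{x}+2\int_{-1}^{1}\beta\,\zeta^{2}(x,w(x))\,dx\geq C_{0}\Vert\psi\Vert_{L^{2}(\Gamma)}^{2}\geq2c\int_{-1}^{1}\zeta^{2}(x,w(x))\,dx,
\]
which is \eqref{stability}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem main}]
Take $c$ from Lemma~\ref{lemma stability} and the corresponding $\delta$ from Proposition~\ref{proposition energy}. Given $v\in\mathcal{A}$ satisfying \eqref{strip}, define in $\Omega_{+}$
\[
\zeta(x,y):=
\begin{cases}
(v-u)(x,y-\delta) & \text{if }y>\delta,\\
0 & \text{if }y\leq\delta.
\end{cases}
\]
Since $v-u$ vanishes on $\{y=0\}$, the function $\zeta$ is admissible in Lemma~\ref{lemma stability}. For this $\zeta$, the left-hand side of \eqref{stability} is exactly the right-hand side of \eqref{energy}. Hence $\mathcal{F}(u)\leq\mathcal{F}(v)$.

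Finally, a diffeomorphism $\Phi$ as in \eqref{Phi} maps $\Omega$ onto itself and changes $t=y-w(x)$ by at most $\delta$. Therefore $\Omega_{-\delta}\subset\Phi(\Omega_{+})\subset\Omega_{\delta}$, and the last assertion follows.
\end{proof}

\begin{remark}
Only the $L^{2}(\Gamma)$ norm on the right-hand side of \eqref{coercivity} was used. The proof is also quantitative. In Step~1 of the proof of Proposition~\ref{proposition energy} we may arrange that $\partial_{y}f\geq c_{1}>0$ in the strip. Keeping the term $\sigma f$ in \eqref{second} then gives, for all $v\in\mathcal{A}$ satisfying \eqref{strip},
\[
\mathcal{F}(v)-\mathcal{F}(u)\geq c_{1}\int_{\{v>0\}\triangle\Omega_{+}}|y-w(x)|\,d\boldsymbol{x}.
\]
\end{remark}

\section{Proof of Theorem~\ref{theorem thin}}\label{section thin}

\begin{proof}[Proof of Theorem~\ref{theorem thin}]
Take $\delta$ from Proposition~\ref{proposition energy} with $c=1$. If $v=u$ outside $\Omega_{\delta}\setminus\Omega_{-\delta}$, then \eqref{strip} holds and the right-hand side of \eqref{energy} is zero.
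\end{proof}

\begin{remark}
The statement of \cite[Theorem~1.2]{FLM} also includes the inequality \eqref{coercivity} with $\Omega_{+}$ replaced by its intersection with a thin tubular neighborhood of $\Gamma$, and with $u_{\psi}=0$ on the inner boundary. This can be seen directly. Extend $u_{\psi}$ by zero to $\Omega_{+}$. If it vanishes in $\Omega_{-\delta}$, then the Cauchy--Schwarz inequality gives
\[
\int_{-1}^{1}u_{\psi}^{2}(x,w(x))\,dx\leq\delta\int_{\Omega_{+}}(\partial_{y}u_{\psi})^{2}\,d\boldsymbol{x}.
\]
So for $2\delta\Vert\beta\Vert_{\infty}\leq1$ the left-hand side of \eqref{coercivity} is at least $\int_{\Omega_{+}}|\nabla u_{\psi}|^{2}\,d\boldsymbol{x}$. This controls $\Vert\psi\Vert_{H^{1/2}(\Gamma)}^{2}$ by the Poincar\'e and trace inequalities, since $1/Q$ is Lipschitz on $\Gamma$.
\end{remark}

\end{document}
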